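\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\begin{document}

\def\Rr{\mathbb{R}}
\def\dd{\mathrm{d}}
\def\Qq{\mathcal{Q}}
\def\la{\langle}
\def\ra{\rangle}
\def\dv{\mathrm{div}}

\title{Stable CMC surfaces of arbitrary genus spanning a circle in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact connected stable CMC surface immersed in Euclidean space, bounded by a
circle and lying on one side of the plane of that circle, is shown to be a
spherical cap. No restriction is imposed on the genus or on the mean curvature.
This settles the stable spherical cap conjecture in a half-space, where the
examples of Kapouleas show that stability cannot be dropped. The proof combines a
test function built from the support function of the boundary disc with a
weighted Gauss--Bonnet formula and an area estimate.
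\end{abstract}
\vspace{0.3cm}

{\small \noindent {\bf Keywords:} constant mean curvature, stability, circular
boundary, spherical cap conjecture

\noindent {\bf MSC 2020:} 53A10, 53C42.}

\section{Introduction}

L. Al\'ias, R. L\'opez and B. Palmer determined the stable surfaces of constant
mean curvature (CMC) which span a round circle and have the topology of a disc.
Stability means here that the second variation of area is non-negative for all
variations which fix the boundary and preserve the volume. Their result reads as
follows.

\vspace{0.3cm}
\noindent{\bf Theorem.} (\cite{ALP}) {\it A stable CMC disc immersed in $\Rr^3$
and bounded by a circle is a planar disc or a spherical cap.}
\vspace{0.3cm}

M. P. Cavalcante and J. H. de Lira carried this theorem over to the Riemannian
and Lorentzian products $\mathbb{M}^2(\kappa)\times\Rr$ (Theorem 10 in
\cite{CL}). For discs, stability is now known to be superfluous. This was proved
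in $\Rr^3$ by J. M. Espinar \cite{E} and by D. Maximo and I. Nunes \cite{MN}, in
the other space forms by R. L\'opez \cite{L3}, and in the spaces
$\mathbb{E}(\kappa,\tau)$ by A. Bueno \cite{B}.

All these proofs depend on the genus being zero. Those in \cite{ALP} and
\cite{CL} count the nodal domains of a Jacobi field, and the recent ones need a
primitive of the force form or a globally defined sister surface. In fact,
N. Kapouleas \cite{K} constructed immersed CMC surfaces of every genus $g\ge 3$
which span a circle and lie in one of the half-spaces determined by it. The {\it
stable spherical cap conjecture} asserts that, whatever the genus, planar discs
and spherical caps are the only stable examples (Problem 2.9 in \cite{L2}; see
also \cite{Pa}). Maximo and Nunes report that \cite{MN} grew out of an attempt to
bound the genus of such a surface.

We prove this conjecture for surfaces in a half-space.

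\vspace{0.3cm}
\noindent{\bf Theorem.} (Theorem 1, Section 5) {\it Let $\Sigma$ be a compact
connected surface of any genus and let $X:\Sigma\to\Rr^3$ be a stable CMC
immersion which maps $\partial\Sigma$ diffeomorphically onto a circle. Suppose
that $X(\Sigma-\partial\Sigma)$ lies in one of the open half-spaces bounded by the
plane of the circle. Then $\Sigma$ is a disc and $X(\Sigma)$ is a spherical cap.}
\vspace{0.3cm}

Self-intersections are allowed, and nothing is assumed about the mean curvature,
the area or the contact angle. We do not settle the conjecture for surfaces which
cross the plane of the circle.

The proof starts from H. Wente's reading \cite{W} of the theorem of J. L. Barbosa
and M. do Carmo \cite{BC}. A closed CMC surface other than a sphere is
destabilized by adding to it a small ball, in the sense of Minkowski, and
rescaling. We add instead a small multiple of the disc bounded by the circle. For
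a surface in a half-space, the rescaling then puts the boundary back in its place,
and the volume can be corrected with the height function. The genus enters the
second variation through a Gauss--Bonnet formula weighted by a function of the
angle. Espinar and P. Mira \cite{EM} recently used a formula of this kind to
exclude closed stable surfaces of positive genus in the Heisenberg space. The main
difficulty here is a positive boundary term, which we compensate by means of the
force form of \cite{KKS} (see also \cite{LM} and \cite{MN}).

Section 2 gathers the integral formulae and an area estimate. The test function is
defined in Section 3, and its second variation is estimated in Section 4. In
Section 5 we check that these estimates are negative as soon as the genus is
positive.

\section{CMC surfaces with circular boundary}

\subsection{The basic equations}

Let $X=(x_1,x_2,t):\Sigma\to\Rr^2\times\Rr$ be a CMC immersion, smooth up to the
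boundary, of a compact connected surface. We suppose that $X$ maps
$\partial\Sigma$ diffeomorphically onto the boundary of the disc $\Omega$ of radius
$\rho$ centered at the origin of the plane $t=0$, and that $t>0$ in the interior
of $\Sigma$. Then $t$ is not harmonic, so the mean curvature is not zero and
$\Sigma$ is orientable. Let $g$ be its genus. After a homothety, there is a unit
normal field $N=(N_1,N_2,\nu)$ with $\Delta X=-2N$.

We write $A=\dd N$, so that $\mathrm{tr}\,A=2$, and $A_0=A-I$. If $K$ is the
Gaussian curvature and $w=1-K$, then
\[
A_0^2=w\,I,\qquad w\ge 0,\qquad |A|^2=2+2w .
\]
The Jacobi operator is $L=\Delta+|A|^2$. The immersion is {\it stable} if
\[
\Qq(\phi)=\int_\Sigma\big(|\nabla\phi|^2-|A|^2\phi^2\big)\ge 0
\]
for all smooth $\phi$ with $\phi|_{\partial\Sigma}=0$ and $\int_\Sigma\phi=0$. By
density, the same then holds for Lipschitz functions. Integrals with no indicated
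domain are taken over $\Sigma$, and $a_\pm=\max(\pm a,0)$.

We will use the functions
\[
p=\la X,N\ra,\qquad m=|\nabla t|=\sqrt{1-\nu^2},\qquad z=\nu-t .
\]
The standard equations $\Delta t=-2\nu$, $\nabla\nu=A\nabla t$, $L\nu=0$ give
\begin{equation}\label{z}
\nabla z=A_0\nabla t,\qquad |\nabla z|^2=m^2w,\qquad \Delta z=-2\nu w,
\end{equation}
and we also have
\begin{equation}\label{L}
Lt=-2z+2tw,\qquad \nabla p=AX^T,\qquad Lp=2 .
\end{equation}

Along $\partial\Sigma$ write $X=\rho\,e$. The outward unit co-normal is
$\eta=c\,e-s\,\partial_t$, where $c$ and $s$ are the cosine and the sine of the
contact angle. Since $t\ge0$ we have $s\ge 0$. Moreover
$N=\pm(s\,e+c\,\partial_t)$, with a constant sign. With that same sign, Stokes's
theorem gives
\begin{equation}\label{stokes}
\int\la Z,N\ra=\pm\int_\Omega\la Z,\partial_t\ra
\end{equation}
for every divergence-free field $Z$ on $\Rr^3$. Let $[f]$ denote the mean value of
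a function $f$ on $\partial\Sigma$. Integrating $\Delta t=-2\nu$ and taking
$Z=\partial_t$, we get $2\pi\rho\,[s]=\pm 2\pi\rho^2$. So the sign is positive and
\begin{equation}\label{flux}
[s]=\rho\le 1,\qquad [c]^2\le[c^2]\le 1-\rho^2,\qquad \int\nu=\pi\rho^2 .
\end{equation}
If $\tau$ is the unit tangent to $\partial\Sigma$, then
$\la A\tau,\tau\ra=s/\rho$ and $\la A\eta,\eta\ra=2-s/\rho$. Also
$\nabla t=-s\eta$ and $X^T=\rho c\,\eta$ there. Thus, on $\partial\Sigma$,
\begin{equation}\label{bdry}
\begin{gathered}
m=s,\qquad p=\rho s,\qquad z=\nu=c,\\
\partial_\eta t=-s,\qquad \partial_\eta p=2\rho c-sc,\qquad
\partial_\eta z=s(s-\rho)/\rho .
\end{gathered}
\end{equation}

\subsection{Minkowski formulae}

Let $V=\int t\nu$ be the algebraic volume, and put $q=p-t\nu$ and
$\chi=(x_1^2+x_2^2-\rho^2)/2$. We apply (\ref{stokes}) to the fields
$(x_1,x_2,-2t)$, $(tx_1,tx_2,-t^2)$ and $\chi\partial_t$, and we integrate
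$\dv(t\nabla t)$ and $\dv(t^2\nabla t)$. This yields
\begin{equation}\label{vol}
\int q=2V=\int m^2,\qquad \int tq=\int t^2\nu=\int tm^2,\qquad
\int\chi\nu=-\frac{\pi\rho^4}{4}.
\end{equation}
Now $\Delta\chi=1+\nu^2-2q$, while $\chi=0$ and $\partial_\eta\chi=\rho c$ on the
boundary. Integrating $\Delta\chi$, and using $\int t\Delta\chi=\int\chi\Delta t$,
we obtain
\begin{equation}\label{mink}
\int(3\nu^2-1)=2\pi\rho^2[c],\qquad \int t\,(3\nu^2-1)=\frac{\pi\rho^4}{2}.
\end{equation}
From (\ref{vol}) and the first of these equations,
\begin{equation}\label{mink2}
\int p=3V=|\Sigma|-\pi\rho^2[c],\qquad \int\nu z=\pi\rho^2[c].
\end{equation}

\subsection{A weighted Gauss--Bonnet formula}

We claim that every continuous function $f$ on the interval $-1\le\nu\le1$
satisfies
\begin{equation}\label{GB}
-\int f(\nu)K=2\pi\Big[\int_{-1}^{c}f\Big]+2\pi(g-1)\int_{-1}^1 f .
\end{equation}
For $f=1$ this is the Gauss--Bonnet theorem, since $\partial\Sigma$ has geodesic
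curvature $c/\rho$. By linearity and approximation, it remains to consider a
polynomial $f$ with $\int_{-1}^1f=0$. In this case the form
\[
\frac{N_1\dd N_2-N_2\dd N_1}{1-\nu^2}\,\int_{-1}^{\nu}f
\]
is smooth on the unit sphere, and its differential is $-f(\nu)$ times the area
form. We pull it back by $N$ and apply Stokes's theorem. On $\partial\Sigma$ we have
$N_1\dd N_2-N_2\dd N_1=s^2\,\dd\vartheta$, where $\vartheta$ is the polar angle.
This proves (\ref{GB}).

\subsection{An area estimate}

{\it From now on we suppose that $g\ge1$.} Our goal is to show that $X$ is not
stable.

By Aleksandrov's reflection method \cite{A}, an embedded compact CMC surface which
spans a circle and lies on one side of its plane is a spherical cap (see also
\cite{Ko} and \cite{L1}). Hence $X$ is not injective. So some point $y_0$, which
necessarily lies in $t>0$, has at least two preimages. We now use the monotonicity
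argument associated with \cite{LY}, treating the boundary as in \cite{EWW}. For
$y=X-y_0$ one has
\[
\dv\,\frac{y^T}{|y|^2}=2\,\frac{\la y,N\ra^2}{|y|^4}-2\,\frac{\la y,N\ra}{|y|^2}
\ge-\frac12 .
\]
We integrate outside small discs about the preimages of $y_0$ and let their radii
go to zero. It follows that
\[
\frac{|\Sigma|}{2}\ge 4\pi-\int_{\partial\Sigma}\frac{\la y,\eta\ra}{|y|^2}.
\]
Since $\eta$ is orthogonal to $\tau$, the last integral is at most the length of the
spherical curve $y/|y|$. This length is at most $2\pi$ by Crofton's formula,
because a plane through $y_0$ meets the circle at most twice. Finally, (\ref{flux})
gives $\rho^2[c]\le\rho^2\sqrt{1-\rho^2}<2/5$. Together with (\ref{mink2}), this
proves
\begin{equation}\label{area}
|\Sigma|\ge4\pi,\qquad V\ge\frac{6\pi}{5}.
\end{equation}

\section{The test function}

\subsection{Definition and volume constraint}

The support function of $\Omega$ in the direction $N$ is $\rho m$. So the
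deformation described in the Introduction has normal velocity $\rho m-p$. We need
to modify $m$ where the normal points upwards. Define
\[
F_1=\left\{\begin{array}{ll}
\sqrt{1-z^2}&\textrm{ if } z>0,\\
1&\textrm{ if } z\le0\le\nu,\\
m&\textrm{ if } \nu<0.
\end{array}\right.
\]
Since $z\le\nu$, these three regions form a partition of $\Sigma$, and
$F_1^2=1-(z_++\nu_-)^2$. We have $F_1\ge m$ on $\Sigma$ and $F_1=s$ on
$\partial\Sigma$. As $|\nabla z|$ and $|\nabla\nu|$ are at most $|A|m\le|A|F_1$, the
function $F_1$ is Lipschitz. Almost everywhere,
\begin{equation}\label{grad}
|\nabla m|^2\le\nu^2|A|^2=2\nu^2(1+w),\qquad
|\nabla F_1|^2\le z_+^2\,w\quad\textrm{on }\{\nu\ge0\}.
\end{equation}

For constants $0\le\lambda\le1$ and $k\ge0$ we set
\[
F=(1-\lambda)m+\lambda F_1,\qquad \phi=\rho F-p+kt .
\]
By (\ref{bdry}), $\phi$ vanishes on $\partial\Sigma$. From (\ref{mink2}) and
(\ref{area}) we have $9V>2|\Sigma|$. Hence
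$(\int m)^2\le 2V|\Sigma|<9V^2$, and so $\int(\rho m-p)<0$. We may therefore
arrange that $\int\phi=0$ as follows. If $\int(\rho F_1-p)\le0$, we take
$\lambda=1$ and the appropriate $k\ge 0$. Otherwise we take $k=0$ and the
appropriate $\lambda\in(0,1)$. We fix these values, and note that {\it $\lambda=1$
whenever $k>0$}.

We need an upper bound for $k$. The Cauchy--Schwarz inequality and (\ref{mink})
give
\[
V^2\le\int t\int t\nu^2\le\frac13\Big(\int t+\frac{\pi\rho^4}{4}\Big)^2 .
\]
So $\int t\ge(\sqrt3-5\rho^4/24)V$ by (\ref{area}). On the other hand, $F\ge m^2$
implies $k\int t=3V-\rho\int F\le(3-2\rho)V$. Thus
\[
k\Big(\sqrt3-\frac{5\rho^4}{24}\Big)\le3-2\rho .
\]
For $\rho\le3/4$ the function $\rho^3(\frac74-\frac98\rho)$ is increasing and
smaller than $0.383$, whence
\[
\Big(\frac74-\frac{9\rho}8\Big)\Big(\sqrt3-\frac{5\rho^4}{24}\Big)
>3.031-1.949\rho-0.08\rho>3-2\rho .
\]
The concave function $\frac{29}{32}(\sqrt3-5\rho^4/24)+2\rho$ exceeds $3$ at
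$\rho=3/4$ and at $\rho=1$, and so it does in between. We conclude that
\begin{equation}\label{k}
k\le\frac74-\frac{9\rho}{8}\quad\textrm{if }\rho\le\frac34,\qquad\qquad
k\le\frac{29}{32}\quad\textrm{if }\rho\ge\frac34 .
\end{equation}

\subsection{The second variation}

Put $u=kt-p$, so that $\phi=\rho F+u$. Integration by parts gives
\[
\Qq(\phi)=\rho^2\int\big(|\nabla F|^2-2(1+w)F^2\big)-\int(2\rho F+u)Lu
+\int_{\partial\Sigma}(2\rho F+u)\,\partial_\eta u .
\]
Here $Lu=-2(1+kz)+2ktw$, by (\ref{L}). By (\ref{bdry}), the boundary integral equals
$2\pi\rho^2[s^2c-ks^2-2\rho sc]$. To compute $\int uLu$ we use $t=\nu-z$,
(\ref{flux}), (\ref{mink2}) and Green's formula:
\begin{eqnarray*}
\int tLt&=&2\int(z^2+t^2w)-2\pi\rho^2[c],\\
\int pLp&=&2|\Sigma|-2\pi\rho^2[c],\\
\int(tLp+pLt)&=&4\int t-2\pi\rho^2[s^2]\;=\;-4\int z+2\pi\rho^2[2-s^2].
\end{eqnarray*}
Therefore
\[
\int uLu=2\int\big((1+kz)^2+k^2t^2w\big)-2\pi\rho^2\big[(1+k^2)c+k(2-s^2)\big].
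\]
Collecting the terms, we arrive at
\begin{equation}\label{Q}
\frac{\Qq(\phi)}{\rho^2}=\int W+2\pi\,[b],
\end{equation}
where
\begin{gather*}
W=|\nabla F|^2-2\Big(F+\frac{kt}{\rho}\Big)^2w-\frac{2M^2}{\rho^2},\qquad
M=1+kz-\rho F,\\
b=k^2c+2kc^2+2c-c^3-2\rho sc .
\end{gather*}

\section{Estimates for the second variation}

\subsection{A first estimate}

For a constant $a\le2$ let $f_a(\nu)=4\nu^2-2+a\nu_+^2$. Then
\[
\int_{-1}^cf_a=\frac43c^3-2c-\frac23+\frac a3c_+^3,\qquad \int_{-1}^1f_a<0 .
\]
We introduce the boundary function
\[
\Phi=k^2c+2kc^2-\frac13c_-^3+2\rho(1-c)(s-\rho).
\]
Using (\ref{mink}), then (\ref{GB}) with $g\ge1$, and finally $[s-\rho]=0$, we find
\begin{equation}\label{top}
\frac1{2\pi}\int\big(6\nu^2-2-f_a(\nu)K\big)+[b]\le
\Big[\Phi+\frac{1+a}{3}\,c_+^3\Big]-\frac23 .
\end{equation}

Since $F\ge m$ and $kt\ge0$, we have
$W\le(1-\lambda)|\nabla m|^2+\lambda|\nabla F_1|^2-2m^2w$. So (\ref{grad}) and
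$z_+\le\nu_+$ give
\[
W\le 2\nu^2+f_{-\lambda}(\nu)\,w\le6\nu^2-2-f_{-\lambda}(\nu)K .
\]
Now (\ref{Q}) and (\ref{top}) yield the following estimate, which will suffice for
small $k$.

\vspace{0.3cm}
\noindent{\bf Proposition 1.} {\it If $g\ge1$, then}
\begin{equation}\label{est1}
\frac{\Qq(\phi)}{2\pi\rho^2}\le\Big[\Phi+\frac{1-\lambda}{3}\,c_+^3\Big]-\frac23 .
\end{equation}

\subsection{An inequality from the force form}

In the rest of Section 4 we suppose that $k>2/7$. In particular $F=F_1$. We now
exploit the term $-2M^2/\rho^2$, which was discarded above.

For $i=1,2$ let $\xi_i=\dd(N_i-x_i)=\dd x_i\circ A_0$ and
\[
\omega_i=z\,\dd x_i+t\,\xi_i .
\]
Up to order, sign and exact terms, these are the horizontal components of the force
form $(N-X)\times\dd X$. Since $A_0$ is traceless, any two $1$-forms satisfy
$(\alpha\circ A_0)\wedge\alpha'+\alpha\wedge(\alpha'\circ A_0)=0$. As
$\dd z=\dd t\circ A_0$, this shows that
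\[
\dd\omega_i=0,\qquad \dd x_1\wedge\xi_2-\dd x_2\wedge\xi_1=0 .
\]
Let $r^2=x_1^2+x_2^2$, and consider the Lipschitz functions
$Y_i=x_i\min(1,\rho^2/r^2)$ and the form $\omega=Y_1\omega_2-Y_2\omega_1$. Since
$Y_1^2+Y_2^2\le\rho^2$, we have $|\omega|\le\rho(|z|+t\sqrt w)$. Moreover
\[
\dd\omega=z\,(\dd Y_1\wedge\dd x_2-\dd Y_2\wedge\dd x_1)
+t\,(\dd Y_1\wedge\xi_2-\dd Y_2\wedge\xi_1).
\]
Almost everywhere on $\{r\le\rho\}$ this is $2z\nu$ times the area form. On
$\{r>\rho\}$ the planar field $(Y_1,Y_2)$ is divergence-free, so the first term
vanishes. There we also have $|\dd Y_i|\le1$ and $|\xi_i|\le\sqrt w$, so that
$|\dd\omega|\le2t\sqrt w$. In both cases
\[
|z\,\dd\omega|\le2z^2+\frac12t^2w .
\]
On $\partial\Sigma$ we have $\omega=\rho^2c\,\dd\vartheta$. We apply Stokes's theorem
to $z_+\omega$ and use $|\nabla z|\le F\sqrt w$. The result is
\begin{equation}\label{T}
2\pi[c_+^2]\le\int T,
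\end{equation}
where $T=0$ on $\{z\le0\}$ and
\[
T=\frac{zF\sqrt w}{\rho}+\frac{tFw}{\rho}+\frac{2z^2}{\rho^2}+\frac{t^2w}{2\rho^2}
\qquad\textrm{on }\{z>0\}.
\]

\subsection{A second estimate}

Given constants $j\ge0$ and $0\le\beta<1$, we write
\[
\delta=\frac{1-\beta}{2},\qquad \varepsilon=\frac{\delta^2\rho^2}{32k^2}.
\]
Then $\varepsilon\le\delta\le1/2$. We call the pair $(j,\beta)$ {\it admissible} if
\begin{equation}\label{adm1}
j\le4k^2,\qquad 2\delta\le4k-j,
\end{equation}
and if, for $0\le z\le1$ and $M=1+kz-\rho\sqrt{1-z^2}$,
\begin{equation}\label{adm2}
jz^2\le M^2,\qquad j^2z(1-z^2)\le16\beta\,(M^2-jz^2).
\end{equation}
Fix an admissible pair. Note that $\delta\le2k$.

In order to bring the area estimate into play, we add one more divergence. Let $G$
be the positive $C^1$ function
\[
G(z)=\frac{\delta}{1-z}\quad(z\le0),\qquad
G(z)=\frac{\delta+2\delta z+z^2}{1+z}\quad(0\le z\le1).
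\]
It satisfies
\begin{equation}\label{G}
(1-z^2)G(z)=\delta(1+z)+\beta z_+^2-z_+^3 .
\end{equation}
For $z\ge0$ we also have $G\le\delta+z$ and $G'=1-(1-\delta)(1+z)^{-2}\le1$. By
(\ref{z}),
\[
D:=-\dv\big(G(z)\nabla z\big)=(2G\nu-G'm^2)\,w,
\]
and by (\ref{bdry}),
\begin{equation}\label{D}
\int D=-2\pi\big[G(c)\,s(s-\rho)\big]\ge-2\pi\big[(1-c^2)G(c)\big].
\end{equation}

We claim that, almost everywhere on $\Sigma$,
\begin{equation}\label{point}
W+jT+D\le\big(f_2(\nu)-\delta+\varepsilon\big)w+2\nu_-^2 .
\end{equation}
We check this in each of the three regions which define $F_1$.

\vspace{0.2cm}
{\it The region $z>0$.} Here $F^2=1-z^2$ and $f_2(\nu)=6\nu^2-2$. By (\ref{adm2}),
\[
\frac{jzF\sqrt w}{\rho}\le\frac{2(M^2-jz^2)}{\rho^2}+2\beta zw .
\]
Together with (\ref{grad}), (\ref{adm1}) and $\rho\le1$, this gives
\[
W+jT\le(3z^2-2+2\beta z-2\delta tF)\,w .
\]
Next we write $\nu=z+t$ and $m^2=1-z^2-(\nu^2-z^2)$, and we differentiate
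(\ref{G}). We get
\[
D=\big(3z^2-2\beta z-\delta+2Gt+G'\,(\nu^2-z^2)\big)w .
\]
Since $G'\le1$, it follows that
\[
W+jT+D\le\big(6\nu^2-2-\delta-5(\nu^2-z^2)+2t\,(G-\delta F)\big)w .
\]
Now $\nu^2-z^2\ge2zt$ and $G-\delta F\le z+\delta(1-F)\le2z$. So (\ref{point})
holds here.

\vspace{0.2cm}
In the two other regions $T=0$ and $G=\delta/(1-z)$. Since $1-z=1+t-\nu$, one finds
\[
D=\delta\Big(\frac{t(2+t)}{(1-z)^2}-1\Big)w .
\]

{\it The region $z\le0\le\nu$.} Here $F=1$ and $W\le-2(1+kt)^2w$. We have
$2+t=2+\nu-z\le(2+\nu)(1-z)^2$, and so
\[
\frac{\delta t(2+t)}{(1-z)^2}\le4kt+2kt\nu\le4kt+2k^2t^2+6\nu^2 .
\]
Thus $W+D\le(6\nu^2-2-\delta)w$, as required.

\vspace{0.2cm}
{\it The region $\nu<0$.} Here $F=m$ and $f_2(\nu)=4\nu^2-2$. By (\ref{grad}),
\[
W\le2\nu^2+\Big(4\nu^2-2-4ktm-\frac{2k^2t^2}{\rho^2}\Big)w .
\]
Since $1-z=1+|\nu|+t$ and $m\ge1-|\nu|$, we have
\[
\frac{2+t}{(1-z)^2}\le\frac{2}{(1+|\nu|)^2}\le2-\frac32|\nu|\le\frac12+\frac32m .
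\]
It remains to observe that $\frac32\delta\le4k$ and
$\frac12\delta t-2k^2t^2/\rho^2\le\varepsilon$. This completes the proof of
(\ref{point}).

\vspace{0.2cm}
The right-hand side of (\ref{point}) equals
$6\nu^2-2-f_2(\nu)K-(\delta-\varepsilon)w$. By (\ref{GB}) with $f=1$ and
(\ref{area}),
\[
\frac{1}{2\pi}\int w\ge\frac{|\Sigma|}{2\pi}+[1+c]\ge[3+c].
\]
We combine (\ref{Q}), (\ref{T}), (\ref{D}) and (\ref{point}), and we apply
(\ref{top}) with $a=2$. This gives
\[
\frac{\Qq(\phi)}{2\pi\rho^2}\le
\big[\Phi+c_+^3-jc_+^2+(1-c^2)G(c)-(\delta-\varepsilon)(3+c)\big]-\frac23 .
\]
Inserting (\ref{G}) and $2\delta=1-\beta$, we obtain the second estimate.

\vspace{0.3cm}
\noindent{\bf Proposition 2.} {\it If $g\ge1$, $k>2/7$ and $(j,\beta)$ is
admissible, then}
\begin{equation}\label{est2}
\frac{\Qq(\phi)}{2\pi\rho^2}\le E-\frac53,\qquad
E:=\big[\Phi+(\beta-j)c_+^2\big]+\beta+4\varepsilon .
\end{equation}

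\section{Stable surfaces in a half-space}

\subsection{Admissible pairs}

For $k>2/7$ we use the following pairs. By (\ref{k}), the three rows cover all
possibilities.
\[
\begin{array}{c|l|c|c}
&\textrm{range}&j&\beta\\ \hline
\textrm{(i)}&\rho\ge3/4,\quad 2/7<k\le29/32&0&0\\
\textrm{(ii)}&\rho\le3/4,\quad 2/7<k\le5/4&2k^2&8/25\\
\textrm{(iii)}&\rho\le3/4,\quad 5/4\le k\le7/4&2k^2&4k/15
\end{array}
\]
The pair in (i) is clearly admissible. In (ii) and (iii) we have
$4k-j\ge7/8$ and $2\delta\le17/25$, so (\ref{adm1}) holds. To verify (\ref{adm2}),
write $h=1-\rho\sqrt{1-z^2}$. Then
\[
M^2-2k^2z^2=(h-kz)^2+2kz\,(2h-kz).
\]
Hence it suffices to prove that
\begin{equation}\label{star}
kz+2\rho\sqrt{1-z^2}+\mu\,(1-z^2)\le2\quad(0\le z\le1),\qquad
\textrm{where }\ \mu=\frac{k^3}{8\beta}.
\end{equation}
The left-hand side is non-decreasing in each of $k$, $\rho$ and $\mu$. For
$29/32\le k\le7/4$ define
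\[
\rho_k=\frac{14-8k}{9},\qquad \sigma_k=\frac k2+\frac35,\qquad
\mu_k=\sigma_k-\rho_k=\frac{25k}{18}-\frac{43}{45}.
\]
Take $\rho=\rho_k$ and $\mu=\mu_k$. Since $2\sqrt{1-z^2}\le2-z^2$, the left-hand
side of (\ref{star}) is then at most
\[
\rho_k+\sigma_k+kz-\sigma_kz^2\le\rho_k+\sigma_k+\frac{k^2}{4\sigma_k}
=\frac{14+k}{9}+\frac{9}{25\sigma_k}.
\]
This is at most $2$ if $(4-k)\sigma_k\ge3.24$. That inequality is true, because
$(4-k)\sigma_k$ is concave and exceeds $3.25$ at both $k=29/32$ and $k=7/4$.

By (\ref{k}) we have $\rho\le\rho_k$. So, for $k\ge29/32$, we only need
$\mu\le\mu_k$. Now $\mu$ is convex in $k$ and $\mu_k$ is affine, so it is enough to
look at the endpoints. In (ii), $\mu=25k^3/64$ is less than $0.30$ at $k=29/32$ and
less than $0.77$ at $k=5/4$. In (iii), $\mu=15k^2/32$ is less than $0.74$ at $k=5/4$
and less than $1.44$ at $k=7/4$. On the other hand,
\[
\mu_{29/32}>0.30,\qquad \mu_{5/4}>0.78,\qquad \mu_{7/4}>1.47 .
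\]
Finally, since $\rho_{29/32}=3/4$, the case $k<29/32$ of (ii) follows from the case
$k=29/32$ by monotonicity. Thus the three pairs are admissible.

\subsection{Instability in positive genus}

We first look at the boundary points where $c\le0$. Put $d=-c$. Then
$2kd^2-k^2d\le d^3$ and $2\rho(s-\rho)\le s^2/2$, so that
\[
\Phi\le\frac23d^3+\frac12(1+d)(1-d^2)=\frac23-\frac{(1-d)^3}{6}.
\]
For $d=1$ the inequality is strict, since then $s=0<\rho$. Hence
\begin{equation}\label{neg}
\Phi<\frac23\qquad\textrm{wherever } c\le0 .
\end{equation}
At every boundary point we also have
\begin{equation}\label{pos}
\Phi\le k^2c+2kc^2+2\rho(1-\rho)(1-c),\qquad 2\rho(1-\rho)\le\frac12 .
\end{equation}

\vspace{0.2cm}
{\it The case $k\le2/7$.} Where $c\ge0$, the function averaged in (\ref{est1}) is at
most
\[
k^2c+2kc^2+\frac{1-\lambda}{3}c^3+\frac{1-c}{2}.
\]
This is convex in $c$ and equals $1/2$ at $c=0$. Since either $k=0$ or $\lambda=1$,
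its value at $c=1$ is at most $\max(1/3,32/49)<2/3$. By (\ref{neg}) and
Proposition 1, $\Qq(\phi)<0$.

\vspace{0.2cm}
In the remaining cases we show that $E<5/3$.

\vspace{0.2cm}
{\it Case} (i). Here $2\rho(1-\rho)\le3/8$ and $|k^2-3/8|\le0.45$. By (\ref{flux}),
$[c^2]\le7/16$ and $|[c]|\le2/3$. So (\ref{pos}) gives
\[
E\le\frac38+0.3+\frac{7k}{8}+\frac{1}{32k^2}.
\]
The right-hand side is convex in $k$, and it is smaller than $1.51$ at $k=2/7$ and at
$k=29/32$.

\vspace{0.2cm}
{\it Case} (ii). Here $\delta=17/50$ and $4\varepsilon\le1/(120k^2)<1/9$. Where
$c\ge0$,
\[
\Phi+(\beta-j)c^2\le k^2c+\Big(2k-2k^2+\frac8{25}\Big)c^2+\frac{1-c}{2}.
\]
The derivative of this quadratic at $c=1$ is $4k-3k^2+7/50>0$. So, whether it is
convex or concave, its maximum for $0\le c\le1$ is attained at an endpoint. Taking
(\ref{neg}) into account, we get
\[
E\le\max\Big(\frac23+\frac8{25},\ \frac{41}{25}-(1-k)^2\Big)+\frac{1}{120k^2}.
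\]
For $k\le2/3$ this is less than $1.64$, since $(1-k)^2\ge1/9$. For $k\ge2/3$ it is
at most $1.64+3/160<1.66$.

\vspace{0.2cm}
{\it Case} (iii). By (\ref{k}), $2\rho\le7/2-2k\le1$. Also $\delta\le1/3$, so that
$4\varepsilon\le1/450$. Where $c\le0$ we have $\Phi+\beta<2/3+7/15$. Where $c\ge0$,
the function $\Phi+(\beta-j)c^2+\beta$ is at most
\[
P(k,c)=k^2c+\Big(\frac{34k}{15}-2k^2\Big)c^2+\Big(\frac72-2k\Big)(1-c)+\frac{4k}{15}.
\]
For $k=5/4$, $3/2$ and $7/4$ this polynomial is, respectively,
\[
\frac43+\frac{9}{16}c-\frac{7}{24}c^2,\qquad
\frac9{10}+\frac74c-\frac{11}{10}c^2,\qquad
\frac7{15}+\frac{49}{16}c-\frac{259}{120}c^2 .
\]
Completing squares, we see that each of them is smaller than $1.61$. Moreover
$\partial_k^2P=2c-4c^2\ge-2$. So, on an interval of length $1/4$ in $k$, the
function $P$ exceeds the larger of its endpoint values by at most $1/64$. Therefore
$E\le1.61+1/64+1/450<1.63$.

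\vspace{0.2cm}
By Proposition 2, $\Qq(\phi)<0$ in these three cases as well. Since $\phi$ is
Lipschitz, vanishes on $\partial\Sigma$ and has zero integral, the immersion is
unstable whenever $g\ge1$. A stable immersion must then be defined on a disc, and the
theorem of Al\'ias, L\'opez and Palmer quoted in the Introduction applies to it. We
have proved the following result.

\vspace{0.3cm}
\noindent{\bf Theorem 1.} {\it Let $\Sigma$ be a compact connected surface of any
genus and let $X:\Sigma\to\Rr^3$ be a stable CMC immersion which maps
$\partial\Sigma$ diffeomorphically onto a circle. Suppose that
$X(\Sigma-\partial\Sigma)$ lies in one of the open half-spaces bounded by the plane
of the circle. Then $\Sigma$ is a disc and $X(\Sigma)$ is a spherical cap.}
\vspace{0.3cm}

\noindent{\it Remark 1.} The half-space hypothesis is used in three ways. It gives
$s\ge0$, which makes $\phi$ vanish on the boundary. It allows the reflection argument
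behind (\ref{area}). Finally, the sign of $t$ enters the definition of $F_1$, the
bound (\ref{k}) and the estimates of Section 4. For surfaces which cross the plane of
the circle, the conjecture remains open.

\begin{thebibliography}{99}

\bibitem{A} A. D. Aleksandrov, Uniqueness theorems for surfaces in the large V,
{\it Vestnik Leningrad Univ.} 13 (1958), 5--8.

\bibitem{ALP} L. J. Al\'ias, R. L\'opez and B. Palmer, Stable constant mean
curvature surfaces with circular boundary, {\it Proc. Amer. Math. Soc.} 127 (1999),
1195--1200.

\bibitem{BC} J. L. Barbosa and M. do Carmo, Stability of hypersurfaces with constant
mean curvature, {\it Math. Z.} 185 (1984), 339--353.

\bibitem{B} A. Bueno, The spherical cap conjecture in homogeneous three-manifolds,
arXiv:2612.39147.

\bibitem{CL} M. P. de A. Cavalcante and J. H. S. de Lira, Examples and structure of
CMC surfaces in some Riemannian and Lorentzian homogeneous spaces, arXiv preprint,
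2005.

\bibitem{EWW} T. Ekholm, B. White and D. Wienholtz, Embeddedness of minimal surfaces
with total boundary curvature at most $4\pi$, {\it Ann. of Math.} 155 (2002),
209--234.

\bibitem{E} J. M. Espinar, The spherical cap conjecture for immersed disks,
arXiv:2609.24766.

\bibitem{EM} J. M. Espinar and P. Mira, The isoperimetric problem in the Riemannian
Heisenberg $3$-space, arXiv:2611.08309.

\bibitem{K} N. Kapouleas, Compact constant mean curvature surfaces in Euclidean
three-space, {\it J. Differential Geom.} 33 (1991), 683--715.

\bibitem{Ko} M. Koiso, Symmetry of hypersurfaces of constant mean curvature with
symmetric boundary, {\it Math. Z.} 191 (1986), 567--574.

\bibitem{KKS} N. Korevaar, R. Kusner and B. Solomon, The structure of complete
embedded surfaces with constant mean curvature, {\it J. Differential Geom.} 30
(1989), 465--503.

\bibitem{LY} P. Li and S.-T. Yau, A new conformal invariant and its applications to
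the Willmore conjecture and the first eigenvalue of compact surfaces, {\it Invent.
Math.} 69 (1982), 269--291.

\bibitem{L1} R. L\'opez, {\it Constant Mean Curvature Surfaces with Boundary},
Springer, 2013.

\bibitem{L2} R. L\'opez, Open problems on compact constant mean curvature surfaces
with boundary, arXiv:2505.01143.

\bibitem{L3} R. L\'opez, Constant mean curvature disks with circular boundary in the
$3$-sphere and in hyperbolic space, arXiv:2609.39790.

\bibitem{LM} R. L\'opez and S. Montiel, Constant mean curvature surfaces with planar
boundary, {\it Duke Math. J.} 85 (1996), 583--604.

\bibitem{MN} D. Maximo and I. Nunes, Constant mean curvature disks with circular
boundary, arXiv:2609.28929.

\bibitem{Pa} B. Palmer, A remark on the stability of constant mean curvature surfaces
of higher genus and circular boundary, {\it Complex Variables Theory Appl.}

\bibitem{W} H. C. Wente, A note on the stability theorem of J. L. Barbosa and M. do
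Carmo for closed surfaces of constant mean curvature, {\it Pacific J. Math.} 147
(1991), 375--379.

\end{thebibliography}

\end{document}
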